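\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{1ex}{-0.5em}{\normalfont\normalsize\itshape}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\proof}{\noindent{\it Proof.\quad}}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

\title{Integral twisted cohomology for $S^1$-gerbes\\ and the order of the twisted differential}
\author{Claude}
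\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{}
Let $f:G\to X$ be a gerbe with band $S^1$ over a manifold, and let $\lambda$ be a closed three-form representing the real image of its Dixmier--Douady class $\lambda_\Z\in H^3(X;\Z)$. Bunke, Schick and Spitzweck define the twisted cohomology of $X$ as the cohomology of the stack $G$. Their main theorem \cite[Thm.~1.1]{BSS} is an isomorphism
\begin{equation}\label{old}
Rf_*\R\cong \Omega[z]_\lambda:=\bigl(\Omega^\cdot[z],\ d_{dR}+\lambda T\bigr)\ ,\qquad \deg z=2\ ,\quad T:=\frac{d}{dz}\ ,
\end{equation}
in the derived category of sheaves on $X$. (They write power series in $z$, which in each degree is the same thing.)

\subsubsection{}
The left-hand side makes sense for any ring of coefficients, and at the end of \cite[\S1.3]{BSS} the group $H^*(G;\Z)$ is proposed as integral twisted cohomology. But (\ref{old}) does not compute this group, and the position of its image in twisted de Rham cohomology is left open there.

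In this paper we extend (\ref{old}) to every commutative ring and every smooth base stack, as an equivalence of sheaves of algebras. The differential then involves the divided powers $T^{[k]}:=T^k/k!$. In general they cannot be avoided, and we determine exactly how many are needed for a given ring and a given dimension. As an application we describe the integral lattice and the torsion in high degrees, up to an error which is bounded independently of the degree.

\subsection{Statement of the results}

\subsubsection{}
Let $X$ be a smooth stack, $f:G\to X$ a gerbe with band $S^1$, and $R\ne0$ a commutative ring. Sheaves live on the site $\bX$ of smooth maps $U\to X$ from manifolds, as in \cite{BSS}. The functor called $i^\sharp\circ Rf_*\circ Ri$ there is written $Rf_*$ here. A sheaf $F$ restricts to an ordinary sheaf $F_U$ on each $U$. It is \emph{cartesian} if $g^{-1}F_U\to F_V$ is an isomorphism for all $g:V\to U$ in $\bX$.

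An \emph{algebra} is an associative unital $\Z$-graded $DG$-algebra over $R$. A \emph{flat resolution} is a complex $\cA$ of sheaves of $R$-modules, possibly unbounded, with a map $R\to\cA$ such that $M\to M\otimes_R\cA_x$ is a quasi-isomorphism for every stalk $\cA_x$ and every complex $M$ of $R$-modules. This notion is stable under change of rings. Over a field, or for torsion-free $\cA$ over a subring of $\Q$, it just says that $R\to \cA$ is a quasi-isomorphism.

\subsubsection{}
The following notion replaces the commutativity of the de Rham algebra.
\begin{ddd}
A \emph{twisted algebra} is an algebra $A$ with a cocycle $c\in A^3$ and an $R$-linear derivation $D$ of degree two such that
\begin{equation}\label{rel}
dDa-Dda=[c,a]:=ca-(-1)^{|a|}ac\ .
\end{equation}
We put $c_k:=D^{k-1}c$, and we say that $A$ has \emph{order} $\le N$ if $c_{N+1}=0$. A \emph{twisted resolution} for $G$ is a sheaf $(\cA,c,D)$ of twisted algebras whose unit makes it a flat resolution, and whose global cocycle $c$ represents the image of $\lambda_\Z$ in $H^3(X;R)$.
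\end{ddd}
We let $A[z]_c=\bigoplus_{n\ge0}Az^n$ be the algebra determined by
$$za=az+Da\ ,\qquad dz=c\ .$$
By Lemma \ref{ore} its differential is
\begin{equation}\label{diff}
d(az^n)=(da)z^n+(-1)^{|a|}\sum_{k\ge1}a\,c_k\,T^{[k]}z^n\ ,\qquad T^{[k]}z^n=\binom nk z^{n-k}\ .
\end{equation}

\begin{theorem}\label{main}
Let $f:G\to X$ be a gerbe with band $S^1$ over a smooth stack.
\begin{enumerate}
\item Twisted resolutions for $G$ exist over every $R$. One can take the Godement resolution with $Da=-a\cup_1c$.
\item For every twisted resolution there is a chain of quasi-isomorphisms of sheaves of algebras
$$Rf_*R\simeq\cA[z]_c\ .$$
Moreover, $Rf_*f^*F\cong F\otimes_R\cA[z]_c$ for every cartesian sheaf of $R$-modules $F$.
\item Let $X$ be a manifold, $K$ the ordered nerve of a good cover, and $c$ a simplicial cocycle representing $\lambda_\Z$. Then $H^*(G;R)\cong H^*(C^\cdot(K;R)[z]_c)$ as graded rings, again with $Da=-a\cup_1c$.
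\end{enumerate}
\end{theorem}
The isomorphism (\ref{old}) is the case $R=\R$, $(\cA,c,D)=(\Omega^\cdot,\lambda,0)$.

\subsubsection{}
One would like to have the first-order formula (\ref{old}) over $\Z$. The next theorem says how close one can get. For $n\ge3$ put
$$N(R,n):=\max\Bigl(\{1\}\cup\{p^j\mid p\text{ prime},\ p\notin R^\times,\ 2p^j+1\le n\}\Bigr)\ .$$

\begin{theorem}\label{order}
Let $n\ge3$ and $N:=N(R,n)$.
\begin{enumerate}
\item If the manifold $X$ is homotopy equivalent to a simplicial complex of dimension $\le n$, then every gerbe on $X$ has a twisted resolution of order $\le N$.
\item There is a gerbe on a closed oriented $n$-manifold for which $c_N\ne0$ in every twisted resolution.
\item The bound in 1.\ remains optimal if products are ignored. There is a gerbe on a manifold as in 1.\ for which $Rf_*R$ is not isomorphic, in the derived category of sheaves of $R$-modules, to any complex
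$$\Bigl(\cA[z],\ d+\sum_{1\le k<N}\alpha_kT^{[k]}\Bigr)\ ,$$
where $\cA$ is a flat resolution and the $\alpha_k$ are $R$-linear endomorphisms of $\cA$ of degree $2k+1$.
\end{enumerate}
\end{theorem}
Thus all gerbes on $n$-manifolds have twisted resolutions of order one if and only if every prime $p\le(n-1)/2$ is a unit in $R$. For $R=\Z$ this means $n\le4$. It holds in all dimensions if and only if $R$ is a $\Q$-algebra. Over $\Z$ the first-order formula fails even if flatness is dropped, see \ref{nonflat}. The resolutions which we construct for 1.\ have terms in negative degrees.

\subsubsection{}\label{psi}
Assume that $X$ is a manifold with a finite good cover, for example a closed manifold. Let $H^*(X;\lambda)$ be the two-periodic cohomology of $d_{dR}+\lambda$. The filtration by form degree gives a spectral sequence $E_*$. Let $\rho(s,k)$ be the rank of its differential $E^{s-2k-1}_{2k+1}\to E_{2k+1}^s$.

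Fix an isomorphism (\ref{old}) which is multiplicative and sends $z$ to the generator $u$ of \ref{trans}. For $r>\dim X$ the map
$$\psi_r:\sum_{s\equiv r}\omega_s\mapsto\sum_{s\equiv r}\omega_s\frac{z^{l(s)}}{l(s)!}\ ,\qquad \omega_s\in\Omega^s(X)\ ,\quad l(s):=\frac{r-s}2\ ,$$
identifies the part of $H^*(X;\lambda)$ of parity $r$ with $H^r(G;\R)$. Here congruences are modulo two. Let $L_r\subset H^*(X;\lambda)$ be the image of $H^r(G;\Z)$.

\begin{theorem}\label{lattice}
There are an integer $M\ge1$ and a basis $(v_i)$ of $H^*(X;\lambda)$, lifting a homogeneous basis of $E_\infty$ with degrees $s_i$, such that the following holds for all $r>\dim X$.
\begin{enumerate}
\item We have $ML_r^0\subseteq L_r\subseteq M^{-1}L_r^0$, where $L_r^0:=\bigoplus_{s_i\equiv r}l(s_i)!\,\Z v_i$.
\item There are homomorphisms in both directions between the torsion subgroup of $H^r(G;\Z)$ and
$$\bigoplus_{s\equiv r,\ k\ge1}\Bigl(\Z\big/\bigl((l(s)+1)\cdots(l(s)+k)\bigr)\Bigr)^{\rho(s,k)}$$
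whose compositions are multiplication by $M^2$. The order of the torsion subgroup lies between two positive constant multiples of $r^\nu$, where $\nu:=\sum_{s\equiv r,\,k\ge1}k\rho(s,k)$.
\end{enumerate}
\end{theorem}

\subsection{Cochain models and gerbes}

\subsubsection{}
In \cite{BSS2} the isomorphism (\ref{old}) is stated over a stack carrying a suitable three-form. An operator corresponding to $T$ is constructed there for arbitrary coefficients, without a model of the kind considered here. The spectral sequence $E_*$ was studied by Atiyah and Segal \cite{AS}, who identified its differentials with Massey products. Theorem \ref{lattice} shows that these govern the growth of the integral torsion.

\subsubsection{}
Up to homotopy $f$ is a principal fibration with fibre $K(\Z,2)$. Brown's twisted tensor product \cite{Br} and homological perturbation give some differential on $C^\cdot(X)\otimes\Z[z]$ which computes $H^*(G;\Z)$. Multiplicative models for fibrations are due to Berikashvili \cite{Be}, Kadeishvili and Saneblidze \cite{KS}, and Franz \cite{Fr}. They use a whole cochain complex of the fibre where we use a single variable.

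The identities for the cup-one product in Lemma \ref{cup} are those of Steenrod \cite{St} and Hirsch \cite{Hi}. Building twisting cochains from iterated cup-one products is an idea of Kraines \cite{Kr} and of Gugenheim and May \cite{GM}. The cochains $c_k/k!$ are, up to conventions, those of Kraines. Lin and Miller Eismeier \cite{LM} use his construction in their study of a different, two-periodic, twisted integral cohomology. The additive part of Theorem \ref{main}(3) is close to this circle of ideas.

\subsubsection{}
Kubrak, Shuklin and Zakharov \cite{KSZ}, extending a rational formula of Steenbrink, describe the integral push-forward from a Kato--Nakayama space as a derived binomial ring freely generated by its first truncation. Our proof of Theorem \ref{main} applies the same principle to associative algebras. We make no assertion about $E_\infty$-structures.

\subsection{About the proofs}

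\subsubsection{}
Section \ref{sheaves} collects the sheaf theory. In Section \ref{model} we compare both sides of Theorem \ref{main} with a free algebra and check the comparison on stalks. Section \ref{orders} proves Theorem \ref{order}. For the upper bound we shrink the universal twisted algebra, one prime at a time, by a matching of words in the style of algebraic Morse theory \cite{Sk}. We then transport the result to sheaves by a cell attachment argument familiar from model categories. Section \ref{lattices} proves Theorem \ref{lattice}.

\section{Sheaves of algebras on smooth stacks}\label{sheaves}

\subsection{Stalks and Godement resolutions}

\subsubsection{}
The functors $F\mapsto F_U$ preserve limits and colimits and commute with sheafification \cite[\S2.5]{BSS}. Hence the stalks $F_x:=(F_U)_x$, $x\in U$, form a conservative family of points, and they commute with tensor products. The map $f$ is smooth, so $f^*$ is exact and is given by $f^*F(V\to G)=F(V\to G\to X)$ \cite[\S2.2]{BSS}.

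\subsubsection{}\label{gode}
Let $\cG^\bullet F$ be the cosimplicial Godement resolution, obtained by iterating $F\mapsto\prod_xx_*F_x$ over a conservative set of points \cite[XVII.4.2]{SGA}. Its terms are flabby and acyclic for sections and direct images. Their sections, over an object of $\bX$ or over $X$, are exact functors of $F$. On stalks the augmentation is a homotopy equivalence. The functors $\cG^s$ are lax symmetric monoidal, compatibly with the cosimplicial structure.

For a complex of sheaves $K$ let $QK$ be the product total complex of $\cG^\bullet K$.
\begin{lem}
If the cohomology sheaves of $K$ are bounded below, then $K\to QK$ is a quasi-isomorphism, and the sections of $QK$ compute the hypercohomology of $K$.
\end{lem}
\proof
This is standard if $K$ is bounded below. The product total complex of a right half-plane double complex with exact columns is acyclic. So $Q$ turns quasi-isomorphisms into quasi-isomorphisms on all sections. We apply this to $K\to\tau_{\ge a}K$ for $a\ll0$.
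\hB

The Alexander--Whitney product makes $Q$ a functor on sheaves of algebras. Derivations, and multiplications by global sections, act on $QK$ level by level. Hence $Q$ also preserves twisted algebras. As a sheaf of algebras, $Rf_*R$ means $f_*QR$, with $Q$ formed on $G$.

\subsection{The local structure of a gerbe}

\subsubsection{}
Locally we have $G\times_XU\cong U\times[*/S^1]$. Let $u$ be the first Chern class of the line bundle of weight one. Two trivializations differ by a line bundle on $U$, so $u$ is a well-defined global section of $R^2f_*R$.

\begin{lem}\label{local}
We have $R^*f_*R=R[u]$. If $F$ is cartesian, then the product $F\otimes_RR[u]\to R^*f_*f^*F$ is an isomorphism.
\end{lem}
\proof
Let $x\in V\subseteq U$ with $V$ open. By the simplicial model of \cite[\S2.4]{BSS} there is a spectral sequence with
$$E_1^{s,t}=H^t(V\times(S^1)^s;\mathrm{pr}^{-1}F_V)$$
converging to the cohomology of $Rf_*f^*F$ over $V$. Since $(S^1)^s$ is compact, the colimit over $V$ has the terms $H^t((S^1)^s;F_x)$. So the stalk at $x$ is $H^*(BS^1;F_x)=F_x\otimes_RR[u]$.
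\hB

\subsubsection{}\label{trans}
The cone of $R\to Rf_*R$ has no cohomology sheaves below degree two. Its second hypercohomology is therefore $\Gamma(X;R^2f_*R)$. The boundary map from this group to $H^3(X;R)$ is the transgression.

We use the standard fact that $u$ transgresses to $\lambda_\Z$, which also fixes our sign for this class. Indeed, the line bundles of weight one define a section of $R^1f_*\underline{S^1}$. Its transgression in $H^2(X;\underline{S^1})$ is the class of the gerbe formed by these bundles, which is that of $G$ up to the sign convention. The boundary map of the exponential sequence takes these two classes to $u$ and $\lambda_\Z$.

\section{The twisted polynomial algebra}\label{model}

\subsection{Ore extensions and cup-one products}

\subsubsection{}
Let $(A,c,D)$ be a twisted algebra. We write
$$A\langle z\rangle:=\bigoplus_{n\ge0}A\otimes_R(zA)^{\otimes n}$$
for the free product of $A$ and $R[z]$, with $dz=c$.

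\begin{lem}\label{ore}
The elements $r(a):=za-az-Da$ generate a $DG$-ideal of $A\langle z\rangle$. The quotient is $A[z]_c=\bigoplus_nAz^n$, with the differential {\rm(\ref{diff})}.
\end{lem}
\proof
Equation (\ref{rel}) says that $dr(a)=r(da)$. As a graded algebra the quotient is the usual Ore extension for the derivation $D$, so it is a free left $A$-module on the $z^n$. By induction $z^ia=\sum_j\binom ij(D^ja)z^{i-j}$. Therefore
$$d(z^n)=\sum_{i=0}^{n-1}z^icz^{n-1-i}=\sum_{j\ge0}\sum_{i=0}^{n-1}\binom ijc_{j+1}z^{n-1-j}=\sum_{k\ge1}\binom nkc_kz^{n-k}\ .$$
\hB

\subsubsection{}
Let $C^\bullet$ be a semi-cosimplicial commutative $R$-algebra. We regard it as an algebra with the alternating coboundary $\delta$ and the cup product. For $a\in C^p$ we write $a(i_0,\dots,i_p)$ for its image under the coface with the indicated image. Given a cocycle $c\in C^3$ we set
\begin{equation}\label{cupone}
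Da:=-a\cup_1c:=-\sum_{i=0}^{p-1}a(0,\dots,i,i+3,\dots,p+2)\,c(i,\dots,i+3)\ .
\end{equation}

\begin{lem}\label{cup}
The triple $(C,c,D)$ is a twisted algebra.
\end{lem}
\proof
Splitting the sum for $D(ab)$ at $i=p$ gives $D(ab)=(Da)b+a(Db)$. To check (\ref{rel}) put, for $0\le i\le p$,
\begin{align*}
x_i&:=a(0,\dots,i-1,i+3,\dots,p+3)\,c(i,\dots,i+3)\ ,\\
y_i&:=a(0,\dots,i,i+4,\dots,p+3)\,c(i,\dots,i+3)\ .
\end{align*}
We expand $(\delta a)\cup_1c$ and $\delta(a\cup_1c)$. The terms in which the omitted index lies to the left or to the right of all arguments of $c$ agree. The remaining terms of $(\delta a)\cup_1c$ add up to $\sum_{i=0}^p(-1)^i(x_i-y_i)$. Since $\delta c=0$, those of $\delta(a\cup_1c)$ add up to
$$\sum_{i=0}^{p-1}a(0,\dots,i,i+4,\dots,p+3)\sum_{j=i+1}^{i+3}(-1)^jc(i,\dots,\widehat j,\dots,i+4)=\sum_{i=0}^{p-1}(-1)^{i+1}(x_{i+1}+y_i)\ .$$
The difference is $x_0-(-1)^py_p=[c,a]$.
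\hB

\subsubsection{}\label{cech}
The lemma applies to the Godement resolution of $R$. By \ref{gode} this is a flat resolution, and every class in $H^3(X;R)$ is represented by a global cocycle. This proves Theorem \ref{main}(1).

It also applies to the sheaf $\cC$ of ordered \v Cech cochains with values in $R$ for an open cover of a manifold. Here too $R\to\cC_x$ is a homotopy equivalence; a homotopy is given by inserting an index whose open set contains the image of $x$. So $\cC$ is a twisted resolution as soon as $\lambda_\Z$ is represented on the cover.

\subsection{Comparison with the push-forward}

\subsubsection{}
Let $(\cA,c,D)$ be a twisted resolution for $G$, and put $\cB:=Q(\cA\otimes_Rf_*QR)$. By flatness $f_*QR\to\cB$ is a quasi-isomorphism of sheaves of algebras. The homomorphism $\iota:Q\cA\to\cB$ represents $R\to Rf_*R$.

\begin{lem}\label{zeta}
There is a global section $\zeta$ of $\cB^2$ with $d\zeta=\iota c$ and the following property. If $b\in\cA_x^2$ and $db=c$, then $\zeta-\iota b$ represents $u\in H^2(\cB_x)$.
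\end{lem}
\proof
By \ref{trans} we can represent $u$ by a global cocycle of the cone of $\iota$. This is a pair $(\zeta',c')$, where $c'$ is a cocycle of $Q\cA$ representing $\lambda_\Z$ and $d\zeta'=\iota c'$. Write $c=c'+db'$ with a global section $b'$ of $Q\cA$, and put $\zeta:=\zeta'+\iota b'$. Then $(\zeta,c)$ represents $u$. At $x$ it is cohomologous to $(\zeta-\iota b,0)$.
\hB

\subsubsection{}
The assignment $z\mapsto\zeta$ gives the middle arrow in the following diagram of sheaves of algebras:
\begin{equation}\label{chain}
\cA[z]_c\longleftarrow\cA\langle z\rangle\longrightarrow\cB\longleftarrow f_*QR\ .
\end{equation}
\begin{prop}\label{compare}
All maps in {\rm(\ref{chain})} are quasi-isomorphisms.
\end{prop}
\proof
Let $A:=\cA_x$. Since $H^3(A)=0$ we can choose $b$ with $db=c$. Put $w:=z-b$. Then $dw=0$, and $A\langle z\rangle$ is also the free product of $A$ and $R[w]$. As a complex it is thus $\bigoplus_nA^{\otimes(n+1)}[-2n]$. By flatness $R[w]\to A\langle z\rangle$ is a quasi-isomorphism.

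In $A[z]_c$ the element $w^n$ is monic of degree $n$ in $z$. Hence $A[z]_c=\bigoplus_nAw^n$ as a complex, and $R[w]\to A[z]_c$ is a quasi-isomorphism. Finally $R[w]\to\cB_x$ is a quasi-isomorphism by Lemmas \ref{local} and \ref{zeta}.
\hB

\subsubsection{}
Let us complete the proof of Theorem \ref{main}. The decomposition $\bigoplus_nAw^n$ shows that $F\otimes_R\cA[z]_c$ represents $F\otimes^L_RRf_*R$. For cartesian $F$ the projection morphism from this object to $Rf_*f^*F$ is an isomorphism by Lemma \ref{local}. Together with Proposition \ref{compare} this gives (2).

For a good cover we have $\cC(X)=C^\cdot(K;R)$, and $\cC(X)\to Q\cC(X)$ is a quasi-isomorphism. Consider the homomorphism of algebras $\cC(X)[z]_c\to Q(\cC[z]_c)(X)$. The filtration by the degree in $z$ is finite in each total degree, and on its quotients the map is a quasi-isomorphism. So (3) follows from (2).
\hB

\section{The order of the differential}\label{orders}

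\subsection{The universal twisted algebra}

\subsubsection{}
Fix $n\ge3$ and put $m:=\lfloor(n-1)/2\rfloor$ and $N:=N(R,n)$. Let $\Lambda\subseteq\Q$ be generated by the inverses of those primes which are units in $R$. Then $R$ is a $\Lambda$-algebra and $N(\Lambda,n)=N$. So it suffices to prove Theorem \ref{order}(1) over $\Lambda$.

\subsubsection{}
Let $W$ be the free graded $\Lambda$-algebra on letters $a_k$, $k\ge1$, of degree $2k+1$ and \emph{weight} $k$. Define derivations by
$$Da_k:=a_{k+1}\ ,\qquad da_k:=\sum_{i=1}^{k-1}\binom kia_ia_{k-i}\ .$$
Pascal's rule gives $dD-Dd=[a_1,-]$ on the letters, and hence everywhere. The derivation $d^2$ then commutes with $D$ and kills $a_1$, so it vanishes. Thus $(W,a_1,D)$ is a twisted algebra. For any twisted algebra $(A,c,D)$ the assignment $a_k\mapsto c_k$ is a morphism $W\to A$; it commutes with $d$ by (\ref{rel}) and induction on $k$.

Let $\overline W$ be the quotient of $W$ by the words of weight $>m$. It is a twisted algebra, and it is the direct sum of the subcomplexes $\overline W^{(j)}$ of weight $j\le m$.

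\subsubsection{}
The following lemma is the main step.
\begin{lem}\label{words}
Let $S$ be a commutative $\Lambda$-algebra and $1\le q\le m$. Assume that $\binom kq$ is a unit in $S$ for $q<k\le m$. Let $I\subset S\otimes\overline W$ be the two-sided ideal generated by $a_k$ and $da_k$ for $k>q$. Then $I$ is stable under $d$ and $D$, it is acyclic, and $(S\otimes\overline W)/I$ is a free $S$-module. For $q=1$ the quotient has the basis $1,a_1$.
\end{lem}
\proof
Stability under $D$ follows from $Dda_k=da_{k+1}-[a_1,a_k]$.

Call $a_i$ \emph{small} if $i<q$. Every word begins with a maximal, possibly empty, string $x$ of small letters. Accordingly $S\otimes\overline W=W_0\oplus W_1\oplus W_2$, where the summands are spanned by the words
$$W_0:\ x,\ xa_q\ ;\qquad W_1:\ xa_ky\quad(k>q)\ ;\qquad W_2:\ xa_qa_ly\quad(l\ge1)\ ,$$
with $y$ an arbitrary word. The assignment $xa_ky\mapsto xa_qa_{k-q}y$ is a bijection between the bases of $W_1$ and $W_2$. Modulo $W_1$ and words with a longer initial string of small letters we have
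$$d(xa_ky)\equiv\pm\binom kq\,xa_qa_{k-q}y\ .$$
So the $W_2$-component of $d|_{W_1}$ is triangular with units on the diagonal. It follows that $S\otimes\overline W=W_0\oplus W_1\oplus dW_1$, and that $J:=W_1\oplus dW_1$ is an acyclic subcomplex. Clearly $J\subseteq I$, and $J$ contains the generators of $I$. It remains to show that $J$ is a two-sided ideal.

Since $W_1$ is a right ideal, so is $J$, by the Leibniz rule. If $i\ne q$, then $a_iW_1\subseteq W_1$, and if $i>q$, then even $a_iJ\subseteq W_1$. For $i\le q$ the element $da_i$ involves only small letters, so $(da_i)W_1\subseteq W_1$. For these $i$ the Leibniz rule shows that $a_iJ\subseteq J$ follows from $a_iW_1\subseteq J$. This settles $i<q$, and it leaves us to prove $a_qW_1\subseteq J$.

Let $v=a_lv'$ be a word in $W_1$. We use induction on its length, and we may assume $q+l\le m$. The right ideal $J$ contains
$$(da_{q+l})v'=\sum_i\binom{q+l}ia_ia_{q+l-i}v'\ .$$
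The term with $i=q$ is a unit times $a_qv$. The terms with $i>q$ lie in $W_1$, and so do those with $i<q$ and $i<l$. In the remaining terms $l\le i<q$. Then $a_l$ is small, and therefore $v'\in W_1$. If $i>l$, the term lies in $W_1$. If $i=l$, it is a multiple of $a_la_qv'$, which lies in $a_lJ\subseteq J$ by induction. Hence $a_qv\in J$.
\hB

\subsubsection{}
We now put the primes together.
\begin{prop}\label{glue}
There is a quasi-isomorphism of twisted algebras $\overline W\to B$ over $\Lambda$ such that $B$ is torsion-free and has order $\le N$.
\end{prop}
\proof
Let $p$ run through the primes $\le m$ which are not units in $\Lambda$. Let $q\le N$ be the largest power of $p$ with $q\le m$. For $q<k\le m<pq$ Lucas' theorem gives $\binom kq\equiv\lfloor k/q\rfloor\not\equiv0$ modulo $p$. So Lemma \ref{words} provides a quasi-isomorphism $\Z_{(p)}\otimes\overline W\to B_p$ onto a torsion-free twisted algebra of order $\le q$, graded by weight.

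Give $\Lambda[a_1]/(a_1^2)$ the operators $d=D=0$. Inside the product of this twisted algebra with all the $B_p$ consider
$$B:=\Lambda\cdot1\oplus\Lambda\cdot a_1\oplus\bigoplus_{j=2}^m\bigoplus_pB_p^{(j)}\ ,$$
where $1$ and $a_1$ are embedded diagonally. For reasons of weight this is a twisted subalgebra, and it contains the image of $\overline W$. It is torsion-free of order $\le N$.

The map $\overline W\to B$ is bijective in weights $0$ and $1$. For $j\ge2$ the finitely generated complex $\overline W^{(j)}$ becomes acyclic over $\Lambda[1/m!]$, by Lemma \ref{words} with $q=1$. Its cohomology is thus the sum of its $p$-primary parts. Hence both maps
$$\overline W^{(j)}\to\bigoplus_p\Z_{(p)}\otimes\overline W^{(j)}\to\bigoplus_pB_p^{(j)}$$
are quasi-isomorphisms.
\hB

\subsection{Resolutions of optimal order}

\subsubsection{}\label{cells}
In this subsection all sheaves are torsion-free sheaves of $\Lambda$-modules. Let $\cF$ be a sheaf of twisted algebras, $(V,d_V)$ a complex, and $\phi:V\to\cF$ a map of degree one with $d\phi+\phi d_V=0$. Let $\cF\{V\}$ be the free product of $\cF$ with the tensor algebra on $\bigoplus_{i\ge0}D^iV$, where $D^iV$ is a copy of $V$ with degrees raised by $2i$. We extend $D$ in the way the notation suggests, and we extend $d$ as a derivation by
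$$dv:=d_Vv+\phi v\ ,\qquad d(D^{i+1}v):=Dd(D^iv)+[c,D^iv]\ .$$
Then (\ref{rel}) holds on generators and hence everywhere. The derivation $d^2$ commutes with $D$ and kills $\cF$ and $V$, so it vanishes. Thus $\cF\{V\}$ is a torsion-free sheaf of twisted algebras.

A morphism $g:\cF\to\cF'$, together with a map $\chi:V\to\cF'$ of degree zero satisfying $d\chi=\chi d_V+g\phi$, extends to a morphism $\cF\{V\}\to\cF'$.

\begin{lem}\label{proper}
Let $g:\cF\to\cF'$ be a quasi-isomorphism of sheaves of twisted algebras, and form $\cF'\{V\}$ using $g\phi$. Then $\cF\{V\}\to\cF'\{V\}$ is a quasi-isomorphism.
\end{lem}
\proof
Define an increasing multiplicative filtration by placing $\cF$ in filtration $0$ and $D^iV$ in filtration $i+1$. By induction $d(D^iv)-D^id_Vv$ has filtration $\le i$. So the associated graded complex is the sum of the tensor product complexes
$$\cF\otimes D^{i_1}V\otimes\cF\otimes\dots\otimes D^{i_s}V\otimes\cF\ .$$
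The same holds for $\cF'$. Tensoring with a torsion-free complex over $\Lambda$ preserves quasi-isomorphisms, and the filtrations are exhaustive and bounded below.
\hB

\subsubsection{}
We can now prove Theorem \ref{order}(1). Let $X\to|K|$ be a homotopy equivalence to a simplicial complex of dimension $\le n$. The preimages of the open stars of the vertices form a cover on which $\lambda_\Z$ is represented. The twisted resolution $\cC$ of \ref{cech} for this cover vanishes in degrees $>n$. A word of weight $>m$ has degree at least $2m+3>n$. Hence $a_k\mapsto c_k$ defines a morphism $g_0:\cF_0\to\cC$, where $\cF_0$ is the constant sheaf $\overline W$.

Given $g_i:\cF_i\to\cC$, put $V_i:=\cC\oplus\cF_i[1]$ and
$$d_V(\gamma,a):=(\delta\gamma-g_ia,-da)\ ,\qquad\phi(\gamma,a):=a\ ,\qquad\chi(\gamma,a):=\gamma\ .$$
By \ref{cells} we obtain $\cF_{i+1}:=\cF_i\{V_i\}$ and an extension $g_{i+1}$ of $g_i$. If $a$ is a germ of a cocycle of $\cF_i$ with $g_ia=\delta\gamma$, then $a=d(\gamma,a)$ in $\cF_{i+1}$. So the map from $\cF:=\mathrm{colim}\,\cF_i$ to $\cC$ is injective on cohomology sheaves. It is also surjective on them, since the cohomology of $\cC$ is spanned by $1$.

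Let $\cA_0$ be the constant sheaf $B$ of Proposition \ref{glue}. Put $\cA_{i+1}:=\cA_i\{V_i\}$, attached by means of $\cF_i\to\cA_i$, and let $\cA:=\mathrm{colim}\,\cA_i$. By Lemma \ref{proper} we get quasi-isomorphisms of torsion-free sheaves of twisted algebras
$$\cC\longleftarrow\cF\longrightarrow\cA\ .$$
They preserve $1$ and $c$, so $\cA$ is a twisted resolution for $G$. It receives a morphism from $B$, and therefore $c_{N+1}=0$ in $\cA$.
\hB

\subsection{Lower bounds}

\subsubsection{}
Put $q:=N$, so that $2q+1\le n$. Choose a residue field $\F$ of $R$. If $q>1$ is a power of $p$, we choose it of characteristic $p$, which is possible since $p\notin R^\times$. In every case $\binom qk=0$ in $\F$ for $0<k<q$. Let $y$ denote the generator of $H^2(\CP^q;\Z)$ and its various images.

\subsubsection{}
We prove Theorem \ref{order}(2). Put $Y:=\CP^q\times(S^1)^{n-2q-1}$ and $X:=S^1\times Y$. Let $G$ be the gerbe whose class is the cross product of the generator of $H^1(S^1;\Z)$ with $y$. Suppose that $\cA$ is a twisted resolution with $c_q=0$. After tensoring with $\F$ we may assume $R=\F$. Then $d(z^q)=0$ by (\ref{diff}).

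Let $\tilde X:=\R\times Y\to X$ be the infinite cyclic cover, with deck transformation $\sigma$. It is an object of $\bX$. Put
$$A:=Q\cA(\tilde X)\ ,\qquad E:=Q(\cA[z]_c)(\tilde X)\ .$$
There is a $\sigma$-equivariant homomorphism of algebras $A[z]_c\to E$, and $\sigma$ fixes $c$ and $z$. We have $H^*(A)=H^*(Y;\F)$ with trivial action of $\sigma$. The gerbe is trivial over $\tilde X$. So by Theorem \ref{main} the ring $H^*(E)$ is the graded commutative ring $H^*(Y;\F)[u]$.

Choose $b\in A^2$ with $db=c$, and consider the cocycle $e:=b-\sigma^*b$. Since $Q\cA$ consists of flabby sheaves, the sequence
$$0\to Q\cA(X)\to A\xrightarrow{1-\sigma^*}A\to0$$
is exact. Its long exact sequence is the Wang sequence. The boundary map $H^2(Y;\F)\to H^3(X;\F)$ is, up to sign, the cross product with the generator of $H^1(S^1)$, and it sends $[e]$ to $[c]$. Hence $[e]=\pm y$.

Put $w:=z-b$ and $\kappa:=w^q-z^q\in A[z]_c$. We claim that $\kappa\in A$. Let $t$ be a central variable. The substitution $z\mapsto z+t$ respects the relation $za=az+Da$, and it sends $\kappa$ to $(w^q+t^q)-(z^q+t^q)=\kappa$. Looking at the highest power of $t$ we see that $\kappa$ has degree zero in $z$, as claimed.

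Both $w^q$ and $z^q$ are cocycles. So $\kappa$ is a cocycle of $A$, and $\sigma^*\kappa-\kappa$ is exact. On the other hand $\sigma^*w=w+e$. In $H^*(E)$ we obtain
$$0=[\sigma^*\kappa-\kappa]=([w]+[e])^q-[w]^q=\pm y^q\ ,$$
which is a contradiction.
\hB

\subsubsection{}\label{susp}
We prove Theorem \ref{order}(3). Let $Y\subset\R^l$ now be an open tubular neighbourhood of an embedded $\CP^q$, and put
$$X:=(Y\times\R)\cup(\R^l\times\{|t|>1\})\ ,\qquad U_\pm:=X\cap\{\pm t>-1\}\ ,$$
where $t$ is the last coordinate. The sets $U_\pm$ are contractible and $U_+\cap U_-\simeq\CP^q$. Hence $X$ is homotopy equivalent to the suspension of $\CP^q$, which has dimension $2q+1\le n$. Let $G$ be obtained by gluing the trivial gerbes on $U_\pm$ along the line bundle with Chern class $y$.

Then no class in $H^{2q}(G;\F)$ has non-zero image in $R^{2q}f_*\F$. Indeed, such a class would restrict to $\epsilon u_\pm^q$ over $U_\pm$, with $\epsilon\in\F^\times$. Over the intersection we have $u_+=u_-\pm y$, so we would get $y^q=0$.

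Suppose that $Rf_*R$ is isomorphic to a complex as in (3). This complex is filtered by the degree in $z$, with shifts of $\cA$ as quotients. So its tensor product with $\F$ is the derived one, which is $Rf_*\F$ by Theorem \ref{main}. In this tensor product $1\cdot z^q$ is a global cocycle, because $T^{[k]}z^q=0$ for $0<k<q$. It generates the cohomology sheaf of degree $2q$. This contradicts the previous paragraph, and Theorem \ref{order} is proved.
\hB

\subsubsection{}\label{nonflat}
For $R=\Z$ a first-order formula is impossible even without flatness. Take the gerbe of \ref{susp} with $q=3$. Suppose that $Rf_*\Z\cong(\cA[z],d+\alpha T)$ for some quasi-isomorphism $\Z\to\cA$. Applying the square of the differential to $z$ and $z^2$ gives $d\alpha(1)=0$ and $2\alpha^2(1)=0$. Hence $\alpha(1)z^2$ is a cocycle, and the differential of $z^3$ is three times this cocycle. The two elements together form a global cocycle in the cone of multiplication by $3$, which is $Rf_*\F_3$. This cocycle generates $R^6f_*\F_3$, contrary to \ref{susp}.

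\section{The integral lattice}\label{lattices}

\subsection{Comparison with the de Rham model}

\subsubsection{}\label{cdr}
Let $K$ be the nerve of a finite good cover of $X$, put $C:=C^\cdot(K;\Z)$, and let $c\in C^3$ represent $\lambda_\Z$. Let $A$ be the \v Cech--de Rham algebra of the cover. Since $c$ has constant coefficients, formula (\ref{cupone}) makes $A$ a twisted algebra, by the calculation of Lemma \ref{cup}. Global forms are central in $A$ and are killed by $D$, so they are central in $A[z]_c$. Choose $b\in A^2$ with $db=c-\lambda$. We get homomorphisms of algebras
$$\Omega(X)[z]_\lambda\xrightarrow{\ z\mapsto z-b\ }A[z]_c\longleftarrow\R\otimes C[z]_c\ .$$
They commute with the derivation $T$ and preserve the filtration by the degree in $z$. On the quotients of this filtration they are quasi-isomorphisms. The same formulas define maps of sheaves, so with Theorem \ref{main} they give a multiplicative isomorphism (\ref{old}).

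\subsubsection{}
It suffices to prove Theorem \ref{lattice} for this isomorphism. Any other choice as in \ref{psi} differs from it by a multiplicative automorphism $\theta$ of $\Omega[z]_\lambda$ in the derived category which is the identity on cohomology sheaves. Let $F_l\simeq\tau_{\le2l}\Omega[z]_\lambda$ consist of the polynomials of degree $\le l$. On $F_1$ the map $\theta-1$ factors as $F_1\to\R[-2]\to\R\to F_1$. So there $\theta$ is the translation $z\mapsto z+\eta$ by a closed two-form $\eta$. The product $F_1^{\otimes l}\to F_l$ has a section in the derived category, given by symmetrization. Hence $\theta$ is this translation on every $F_l$. Under $\psi_r$ it becomes multiplication by $e^\eta$, which is independent of $r$ and induces the identity on $E_\infty$.

\subsection{Calculation of the lattice and the torsion}

\subsubsection{}
Let $\Gamma:=\bigoplus_k\Z T^{[k]}\subset\Q[T]$, with $\deg T=-2$. Give $P:=C\otimes\Gamma$ the $\Gamma$-linear differential
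$$a\mapsto\delta a+(-1)^{|a|}\sum_{k\ge1}ac_kT^{[k]}\ .$$
The sum is finite. By (\ref{diff}) we have $P\otimes_\Gamma\Z[z]=C[z]_c$. The square of the differential vanishes since $\Gamma$ acts faithfully on $\Z[z]$.

The complex $\Q\otimes P$ is finitely generated and free over the graded principal ideal domain $\Q[T]$. By the Smith normal form it has a homogeneous basis $e_i,x_j,y_j$ with
$$de_i=0\ ,\qquad dx_j=T^{k_j}y_j\ ,\qquad k_j\ge0\ .$$
Reduction modulo $T$ shows that the $e_i$, together with the $x_j,y_j$ for which $k_j\ge1$, give a basis of $H^*(X;\Q)$. In particular their degrees are at most $\dim X$. Put $s_i:=|e_i|$.

\subsubsection{}
This basis decomposes $\R\otimes C[z]_c$ as a filtered complex. By \ref{cdr} its spectral sequence in high total degrees is $E_*$. A pair $x_j,y_j$ with $k_j\ge1$ contributes rank one to the differential of length $2k_j+1$ ending in degree $|y_j|$. So $\rho(s,k)$ is the number of $j$ with $|y_j|=s$ and $k_j=k$.

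Since $T\psi_{r+2}=\psi_r$, the cocycles $e_iz^l/l!$ correspond for all $r=s_i+2l>\dim X$ to one and the same class $v_i\in H^*(X;\lambda)$. These classes lift a homogeneous basis of $E_\infty$.

\subsubsection{}
It remains to compare integral structures. Let $P'$ be the $\Gamma$-span of the $e_i,x_j,y_j$. Both $P$ and $P'$ are finitely generated over $\Gamma$, so there is an integer $M\ge1$ with $MP\subseteq P'$ and $MP'\subseteq P$. Then $C[z]_c$ and $C':=P'\otimes_\Gamma\Z[z]$ are subcomplexes of $\Q\otimes C[z]_c$, and each contains $M$ times the other. By Theorem \ref{main}(3), multiplication by $M$ gives maps in both directions between $H^r(G;\Z)$ and $H^r(C')$, with compositions $M^2$.

For $r>\dim X$ the identity $T^kz^{l+k}=(l+1)\cdots(l+k)z^l$ gives
$$H^r(C')=\bigoplus_{s_i\equiv r}\Z\,e_iz^{l(s_i)}\ \oplus\bigoplus_{s\equiv r,\ k\ge1}\Bigl(\Z\big/\bigl((l(s)+1)\cdots(l(s)+k)\bigr)\Bigr)^{\rho(s,k)}\ .$$
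The image of the first summand in $H^*(X;\lambda)$ is $L_r^0$. This proves (1) and the first assertion of (2). The kernels of the two maps are killed by $M^2$, and they are generated by at most $\mathrm{rank}\,C$ elements. Their orders are therefore bounded independently of $r$. This gives the estimate for the order of the torsion subgroup and completes the proof of Theorem \ref{lattice}.
\hB

\begin{thebibliography}{99}

\bibitem{SGA}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier.
\newblock {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}.
\newblock Lecture Notes in Mathematics 305. Springer, 1973.

\bibitem{AS}
M.~Atiyah and G.~Segal.
\newblock Twisted $K$-theory and cohomology.
\newblock arXiv:math/0510674.

\bibitem{Be}
N.~Berikashvili.
\newblock An algebraic model of fibration with the fiber $K(\pi,n)$-space.
\newblock {\em Georgian Math. J.}, 3:27--48, 1996.

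\bibitem{Br}
E.~H. Brown, Jr.
\newblock Twisted tensor products, I.
\newblock {\em Ann. of Math.}, 69:223--246, 1959.

\bibitem{BSS}
U.~Bunke, Th. Schick, and M.~Spitzweck.
\newblock Sheaf theory for stacks in manifolds and twisted cohomology for $S^1$-gerbes.
\newblock {\em Algebr. Geom. Topol.}, 7:1007--1062, 2007.

\bibitem{BSS2}
U.~Bunke, Th. Schick, and M.~Spitzweck.
\newblock Periodic twisted cohomology and $T$-duality.
\newblock {\em Ast\'erisque}, 337, 2011.

\bibitem{Fr}
M.~Franz.
\newblock Szczarba's twisting cochain is comultiplicative.
\newblock arXiv:2008.08943.

\bibitem{GM}
V.~K. A.~M. Gugenheim and J.~P. May.
\newblock On the theory and applications of differential torsion products.
\newblock {\em Mem. Amer. Math. Soc.}, 142, 1974.

\bibitem{Hi}
G.~Hirsch.
\newblock Quelques propri\'et\'es des produits de Steenrod.
\newblock {\em C. R. Acad. Sci. Paris}, 241:923--925, 1955.

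\bibitem{KS}
T.~Kadeishvili and S.~Saneblidze.
\newblock A cubical model for a fibration.
\newblock {\em J. Pure Appl. Algebra}, 196:203--228, 2005.

\bibitem{Kr}
D.~Kraines.
\newblock Massey higher products.
\newblock {\em Trans. Amer. Math. Soc.}, 124:431--449, 1966.

\bibitem{KSZ}
D.~Kubrak, G.~Shuklin, and A.~Zakharov.
\newblock Derived binomial rings I: integral Betti cohomology of log schemes.
\newblock arXiv:2308.01110.

\bibitem{LM}
F.~Lin and M.~Miller Eismeier.
\newblock Monopoles, twisted integral homology, and Hirsch algebras.
\newblock arXiv:2108.00984.

\bibitem{Sk}
E.~Sk\"oldberg.
\newblock Morse theory from an algebraic viewpoint.
\newblock {\em Trans. Amer. Math. Soc.}, 358:115--129, 2006.

\bibitem{St}
N.~E. Steenrod.
\newblock Products of cocycles and extensions of mappings.
\newblock {\em Ann. of Math.}, 48:290--320, 1947.

\end{thebibliography}
\end{document}
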